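\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Prob}{\mathscr P}
\newcommand{\EM}{\mathscr{E\kern-2pt M}}
\newcommand{\Ptop}{\Pi_{\mathrm{top}}}
\newcommand{\Plow}{\underline{\Pi}_{\mathrm{top}}}
\newcommand{\Pinv}{\Pi_{\mathrm{inv}}}
\newcommand{\Perg}{\Pi_{\mathrm{erg}}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[The nonlinear variational principle]{An elementary proof of the nonlinear variational principle}
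\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the variational principle of Buzzi, Kloeckner and Leplaideur for the nonlinear pressure, for every continuous map of a compact metric space and every continuous energy with an abundance of ergodic measures.

The proof consists of two counting estimates, each with an explicit potential. It uses neither the Brin--Katok formula, nor Misiurewicz's lemma, nor the classical variational principle. The formula for expansive maps comes out of the same two estimates.

As an application, we recover the description of the limits of nonlinear Gibbs ensembles.
\end{abstract}

\maketitle

\section{Introduction}

The variational principle of Ruelle \cite{Ruelle} and Walters \cite{Walters75} identifies the growth rate of weighted sums over orbit segments with a supremum over invariant measures. In mean-field models, the weight of an orbit segment depends nonlinearly on its statistics. Following the study of the quadratic case by Leplaideur and Watbled \cite{LW}, Buzzi, Kloeckner and Leplaideur \cite{BKL} proved a variational principle in which the logarithm of the weight is given by an arbitrary continuous function of the empirical measure.

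The purpose of this note is to prove their theorem (Theorem~\ref{thm-A}) in full, from textbook facts only. We also deduce their result on Gibbs ensembles (Theorem~\ref{thm-B}). Both statements are theirs, and carry the same letters in the arXiv version of \cite{BKL}. The contribution here is the proof.

\subsection{Classical formalism}

Throughout, $T$ is a continuous self-map of a nonempty compact metric space $(X,d)$. Let $\Prob$ be the compact space of Borel probability measures on $X$ with the weak star topology, and let $\Prob(T)$ be the closed subset of invariant ones. For a bounded Borel function $\varphi$, write $\mu(\varphi)=\int\varphi\dd\mu$ and $S_n\varphi=\sum_{k<n}\varphi\circ T^k$. Set
$$
 B(x,\eps,n)=\{y\in X: d(T^kx,T^ky)<\eps\text{ for }0\le k<n\}.
$$
A set $\cC\subset X$ is \emph{$(\eps,n)$-separated} if $y\notin B(x,\eps,n)$ for all distinct $x,y\in\cC$.

For a finite Borel partition $\alpha$, let $\alpha^n=\bigvee_{k<n}T^{-k}\alpha$ and $H_\mu(\alpha)=-\sum_{A\in\alpha}\mu(A)\log\mu(A)$. The entropy of $\mu\in\Prob(T)$ is
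$$
 h(T,\mu)=\sup_\alpha h(T,\mu,\alpha),\qquad\text{where }
 h(T,\mu,\alpha)=\lim_{n\to\infty}\tfrac1nH_\mu(\alpha^n).
$$
It may be infinite.

\subsection{Nonlinear formalism}

The following notions come from \cite{BKL}. An \emph{energy} is a continuous function $\En:\Prob\to\RR$. With $\Delta_x^n=\frac1n\sum_{k<n}\delta_{T^kx}$, put
$$
 \omega_n(\cC)=\sum_{x\in\cC}e^{n\En(\Delta_x^n)},\qquad
 \zeta(\eps,n)=\sup\{\omega_n(\cC):\cC\text{ is $(\eps,n)$-separated}\},
$$
and
$$
 \Ptop(\eps)=\limsup_{n\to\infty}\tfrac1n\log\zeta(\eps,n),\qquad
 \Plow(\eps)=\liminf_{n\to\infty}\tfrac1n\log\zeta(\eps,n).
$$
As $\eps$ decreases to $0$, these quantities increase to limits $\Ptop$ and $\Plow$, the upper and lower \emph{nonlinear topological pressures}. The \emph{nonlinear pressure} of $\mu\in\Prob(T)$ is
$$
 \Pi(\mu)=h(T,\mu)+\En(\mu).
$$
We denote by $\Pinv$ its supremum over $\Prob(T)$, and by $\Perg$ its supremum over ergodic measures.

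\subsection{Main results}

The pair $(T,\En)$ has an \emph{abundance of ergodic measures} if, given $\mu\in\Prob(T)$ and $\gamma>0$, some ergodic $\nu$ satisfies $\Pi(\nu)>\Pi(\mu)-\gamma$. We use this hypothesis only through the equality $\Perg=\Pinv$ in $\RR\cup\{+\infty\}$.

A number $\eps_0>0$ is an \emph{expansivity constant} for a homeomorphism $T$ if $d(T^jx,T^jy)\le\eps_0$ for all $j\in\mathbb Z$ forces $x=y$.

\begin{maintheorem}[Variational principle \cite{BKL}]\label{thm-A}
Let $T$ be a continuous map of a compact metric space and let $\En$ be an energy such that $(T,\En)$ has an abundance of ergodic measures. Then
$$
 \sup_{\mu\in\Prob(T)}\big(h(T,\mu)+\En(\mu)\big)=\Ptop=\Plow.
$$
If moreover $T$ is a homeomorphism with expansivity constant $\eps_0$, then $\frac1n\log\zeta(\eps_0,n)$ converges to this common value.
\end{maintheorem}

Let $\EM=\{\mu\in\Prob(T):\Pi(\mu)=\Pinv\}$ be the set of \emph{equilibrium measures}. An \emph{$(\eps,n)$-Gibbs ensemble} is a measure
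$$
 \mu_\cC=\frac1{\zeta(\eps,n)}\sum_{x\in\cC}e^{n\En(\Delta_x^n)}\Delta_x^n,
$$
where $\cC$ is $(\eps,n)$-separated and $\omega_n(\cC)=\zeta(\eps,n)$.

\begin{maintheorem}[\cite{BKL}]\label{thm-B}
Suppose that $(T,\En)$ has an abundance of ergodic measures and that $h(T,\cdot)$ is upper semicontinuous. Then $\EM$ is nonempty and compact. If moreover $T$ is a homeomorphism with expansivity constant $\eps_0$, then every accumulation point of a sequence of $(\eps_0,n)$-Gibbs ensembles, as $n\to\infty$, lies in the closed convex hull of $\EM$.
\end{maintheorem}

\subsection{Earlier proofs}

The proof of Theorem~\ref{thm-A} in \cite{BKL} has three parts. The lower bound on the pressure rests on the Brin--Katok formula \cite{BK}. The upper bound splits separated sets into pieces of almost constant energy and applies Misiurewicz's construction of invariant measures \cite{Mis} to the pieces. The expansive case is a separate comparison of the partition functions at two scales. Barreira and Holanda \cite{BH} follow the first two parts for energies that depend on finitely many potentials. Kucherenko \cite{Kuc} expresses the nonlinear pressure through localized entropy, and there are versions for open covers \cite{ZZ} and for correspondences \cite{TYL}.

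The closest work is that of Nan \cite{Nan}, on random systems with finite entropy and energies of the form $F(\mu(\varphi))$. Its Lemma~3.6 obtains the upper bound by dominating $F$ by the maximum of finitely many affine functions, which are supplied by the classical variational principle and the Fenchel--Moreau theorem. Its lower bound again uses the Brin--Katok formula.

Our upper bound uses the same finite covering argument, familiar from large deviations. However, we write the affine functions down instead of deducing their existence from the linear theory. They come from the Markov approximations of an invariant measure, an idea that goes back to Shannon \cite{Shannon}. A related bound on the number of separated orbits with given statistics is due to Pfister and Sullivan \cite{PS}.

Our lower bound borrows Jensen's inequality on the atoms of $\alpha^n$ from \cite{Mis}, and the greedy choice of a separated set from Cao, Feng and Huang \cite{CFH}. Partitions with null boundary were used by Katok \cite{Katok} to compare atoms with dynamical balls. The point here is to record that comparison as a Birkhoff sum, and to subtract this sum from the energy \emph{before} making the greedy choice. Then no power of $T$ and no Shannon--McMillan--Breiman theorem is needed, and the energies of nearby orbits are never compared. For the last reason, the estimate applies directly at the scale $\eps_0$, and the third part of the original proof disappears.

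\section{Variational principle}

We shall establish, for every continuous map and every energy,
$$
 \Perg\le\Plow\le\Ptop\le\Pinv .
$$
The middle inequality is trivial. The first is Proposition~\ref{prop-below} and the last is Proposition~\ref{prop-above}.

\subsection{Preliminaries}

Let $\mu\in\Prob(T)$. Call a finite Borel partition \emph{$\mu$-regular} if its elements have boundaries of $\mu$-measure zero. There are such partitions of arbitrarily small diameter: cover $X$ by finitely many small balls with null boundaries and make them disjoint. If $\alpha$ is $\mu$-regular then so is $\alpha^n$, because $\partial(T^{-k}A)\subset T^{-k}\partial A$.

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F-ent} If the diameters of finite Borel partitions $\alpha_j$ tend to $0$, then $h(T,\mu,\alpha_j)\to h(T,\mu)$ \cite[Theorem~8.3]{Walters}. Hence $h(T,\mu)$ is the supremum of $h(T,\mu,\alpha)$ over $\mu$-regular $\alpha$.
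\item\label{F-port} If $\mu(\partial A)=0$, then $\nu\mapsto\nu(A)$ is continuous at $\mu$ (the portmanteau theorem).
\item\label{F-Birk} If $\mu$ is ergodic, then $\Delta_x^n\to\mu$ for $\mu$-almost every $x$ (Birkhoff's theorem, applied to a countable dense subset of $C(X,\RR)$).
\item\label{F-KB} If $n_j\to\infty$ and $x_j\in X$, then every accumulation point of $\Delta_{x_j}^{n_j}$ is invariant, since $|\Delta_x^n(g\circ T-g)|\le2\|g\|_\infty/n$. By compactness of $\Prob$, an open set containing $\Prob(T)$ therefore contains every $\Delta_x^n$ once $n$ is large enough.
\end{enumerate}

One definition lets us treat the general and the expansive cases together.

\begin{definition}
We say that $\eps>0$ \emph{controls} $\delta>0$ if there is an integer $N\ge0$ such that, for all $n$ and $x$,
\begin{equation}\label{eq-control}
 y\in B(x,\eps,n)\ \text{ and }\ N\le k<n-N\implies d(T^kx,T^ky)<\delta.
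\end{equation}
\end{definition}

Every $\eps$ controls itself, with $N=0$. An expansivity constant $\eps_0$ controls every $\delta>0$. Indeed, the compact sets
$$
 \{(x,y): d(x,y)\ge\delta\text{ and }d(T^jx,T^jy)\le\eps_0\text{ for }|j|\le N\}
$$
decrease with $N$ and have empty intersection. So one of them is empty, and \eqref{eq-control} holds for that $N$.

\subsection{Bounding the pressure from below}

Given a finite Borel partition $\alpha$ and $\delta>0$, define the potential
$$
 \psi_\delta(x)=\log\#\{A\in\alpha: d(x,A)<\delta\}.
$$
It is Borel, and $0\le\psi_\delta\le\log|\alpha|$.

\begin{lemma}\label{lem-below}
If \eqref{eq-control} holds, then for every $\mu\in\Prob(T)$ and $n\ge1$,
$$
 H_\mu(\alpha^n)+n\int\En(\Delta_x^n)\dd\mu(x)-n\mu(\psi_\delta)
 \le\log\zeta(\eps,n)+2N\log|\alpha|.
$$
\end{lemma}

\begin{proof}
Let $f(x)=n\En(\Delta_x^n)-S_n\psi_\delta(x)$. By invariance, the left-hand side equals $H_\mu(\alpha^n)+\mu(f)$. In each atom $A\in\alpha^n$ of positive measure, choose a point $x_A$ at which $f$ is at least its $\mu$-average over $A$. By concavity of the logarithm,
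$$
 H_\mu(\alpha^n)+\mu(f)\le\sum_A\mu(A)\log\frac{e^{f(x_A)}}{\mu(A)}\le\log\sum_Ae^{f(x_A)}.
$$

Go through the points $x_A$ in order of decreasing $f$, and keep each one unless it lies in $B(y,\eps,n)$ for a point $y$ already kept. The set $\cC$ of kept points is $(\eps,n)$-separated. Moreover, every $x_A$ lies in $B(y,\eps,n)$ for some $y\in\cC$ with $f(x_A)\le f(y)$.

The ball $B(y,\eps,n)$ meets at most $|\alpha|^{2N}e^{S_n\psi_\delta(y)}$ atoms of $\alpha^n$. Indeed, by \eqref{eq-control}, its image under $T^k$ meets at most $e^{\psi_\delta(T^ky)}$ elements of $\alpha$ when $N\le k<n-N$, and there are at most $2N$ other times $k<n$. Therefore
$$
 \sum_Ae^{f(x_A)}\le\sum_{y\in\cC}|\alpha|^{2N}e^{S_n\psi_\delta(y)}e^{f(y)}
 =|\alpha|^{2N}\omega_n(\cC)\le|\alpha|^{2N}\zeta(\eps,n).\qedhere
$$
\end{proof}

\begin{proposition}\label{prop-below}
We have $\Perg\le\Plow$. If $\eps_0$ is an expansivity constant, then $\Perg\le\Plow(\eps_0)$.
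\end{proposition}

\begin{proof}
Let $\mu$ be ergodic and let $\alpha$ be $\mu$-regular. By \ref{F-Birk} and bounded convergence, $\int\En(\Delta_x^n)\dd\mu\to\En(\mu)$. Dividing by $n$ in Lemma~\ref{lem-below} gives
$$
 h(T,\mu,\alpha)+\En(\mu)-\mu(\psi_\delta)\le\Plow(\eps)
 \qquad\text{whenever $\eps$ controls $\delta$.}
$$
Almost every $x$ is interior to its element of $\alpha$, and then $\psi_\delta(x)=0$ for small $\delta$. So $\mu(\psi_\delta)\to0$ as $\delta\to0$. Take $\eps=\delta$ for the first claim and $\eps=\eps_0$ for the second, let $\delta\to0$, and take the supremum over $\alpha$ using \ref{F-ent}.
\end{proof}

\subsection{Bounding the pressure from above}

The second potential is the information function of a Markov approximation of $\mu$.

\begin{lemma}\label{lem-above}
Let $\eps>0$, $\mu\in\Prob(T)$ and $t>h(T,\mu)$. There are a bounded Borel function $\varphi$ and a constant $M$ such that:
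\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu(\varphi)<t$, and $\nu\mapsto\nu(\varphi)$ is continuous at $\mu$;
\item $\sum_{x\in\cC}e^{-S_n\varphi(x)}\le M$ for every $n$ and every $(\eps,n)$-separated set $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $\mu$-regular partition $\alpha$ of diameter less than $\eps$. Since $\lim\frac1mH_\mu(\alpha^m)<t$, there are $m\ge1$ and $\gamma>0$ with
$$
 H_\mu(\alpha^{m+1})-H_\mu(\alpha^m)+\gamma<t.
$$
Let $a_k(x)$ be the element of $\alpha$ containing $T^kx$. For a word $w$ over the alphabet $\alpha$, let $[w]$ be the set of $x$ whose itinerary $a_0(x)a_1(x)\cdots$ begins with $w$. For $w$ of length $m$ and $a\in\alpha$, put
$$
 q(a\mid w)=e^{-\gamma}\,\frac{\mu[wa]}{\mu[w]}+\frac{1-e^{-\gamma}}{|\alpha|},
$$
reading the ratio $\mu[wa]/\mu[w]$ as $1/|\alpha|$ when $\mu[w]=0$. Then $q>0$ and $\sum_aq(a\mid w)=1$. Define
$$
 \varphi(x)=-\log q\big(a_m(x)\mid a_0(x)\cdots a_{m-1}(x)\big).
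$$

This function is constant on the atoms of $\alpha^{m+1}$, so \ref{F-port} gives the continuity in (i). Also
$$
 \mu(\varphi)\le\gamma-\sum_{\mu[wa]>0}\mu[wa]\log\frac{\mu[wa]}{\mu[w]}
 =\gamma+H_\mu(\alpha^{m+1})-H_\mu(\alpha^m)<t.
$$

Distinct points of an $(\eps,n)$-separated set $\cC$ lie in distinct atoms of $\alpha^n$, hence of $\alpha^{n+m}$. Thus
$$
 \sum_{x\in\cC}e^{-S_n\varphi(x)}
 \le\sum_{a_0,\dots,a_{n+m-1}\in\alpha}\ \prod_{k=0}^{n-1}q(a_{k+m}\mid a_k\cdots a_{k+m-1})=|\alpha|^m,
$$
as one sees by summing over $a_{n+m-1},\dots,a_m$ in that order. This is (ii).
\end{proof}

\begin{proposition}\label{prop-above}
For every $\eps>0$, we have $\Ptop(\eps)\le\Pinv$.
\end{proposition}

\begin{proof}
We may assume that $\Pinv$ is finite. Fix $c>\Pinv$. For each $\mu\in\Prob(T)$, Lemma~\ref{lem-above} with $t=c-\En(\mu)$ provides $\varphi$ and $M$ such that $\En(\nu)<c-\nu(\varphi)$ for all $\nu$ in an open neighborhood of $\mu$ in $\Prob$. Finitely many of these neighborhoods cover $\Prob(T)$. Let $(\varphi_i,M_i)$, $1\le i\le r$, be the corresponding pairs.

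By \ref{F-KB}, for $n$ large enough, every $\Delta_x^n$ lies in one of these neighborhoods, so that $n\En(\Delta_x^n)<nc-S_n\varphi_i(x)$ for some $i$. For every $(\eps,n)$-separated set $\cC$, it follows that
$$
 \omega_n(\cC)\le e^{nc}\sum_{i=1}^r\sum_{x\in\cC}e^{-S_n\varphi_i(x)}\le(M_1+\dots+M_r)\,e^{nc}.
$$
Hence $\Ptop(\eps)\le c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-A}}

Abundance of ergodic measures and the two propositions give
$$
 \Pinv=\Perg\le\Plow\le\Ptop\le\Pinv.
$$
If $\eps_0$ is an expansivity constant, they also give
$$
 \Pinv=\Perg\le\Plow(\eps_0)\le\Ptop(\eps_0)\le\Pinv,
$$
so $\frac1n\log\zeta(\eps_0,n)$ converges to $\Pinv$. \qed

\begin{remark}
Positively expansive maps are covered as well: replace $|j|\le N$ by $0\le j\le N$ in the verification of \eqref{eq-control}.
\end{remark}

\begin{remark}
If $\En(\mu)=\mu(g)$ for a continuous function $g$, then $\int\En(\Delta_x^n)\dd\mu=\En(\mu)$ for every invariant $\mu$. The proof of Proposition~\ref{prop-below} then applies to all invariant measures, and the argument above reproves the classical variational principle.
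\end{remark}

\section{Equilibrium measures and Gibbs ensembles}

We deduce Theorem~\ref{thm-B} by applying Proposition~\ref{prop-above} to a perturbed energy.

\begin{proof}[Proof of Theorem~\ref{thm-B}]
The function $\Pi$ is upper semicontinuous on the compact set $\Prob(T)$, so $\EM$ is nonempty and compact.

Now let $\eps_0$ be an expansivity constant. By Theorem~\ref{thm-A}, $\frac1n\log\zeta(\eps_0,n)\to\Pinv$. This limit is finite, because an $(\eps_0,n)$-separated set has at most $|\alpha|^n$ points when $\alpha$ has diameter less than $\eps_0$. An $(\eps_0,n)$-Gibbs ensemble $\mu_{\cC_n}$ is the barycenter of the probability measure
$$
 \xi_n=\frac1{\zeta(\eps_0,n)}\sum_{x\in\cC_n}e^{n\En(\Delta_x^n)}\,\delta_{\Delta_x^n}
$$
on $\Prob$.

Let $u:\Prob\to[0,1]$ be continuous, with support disjoint from $\EM$. By upper semicontinuity, there is $\eta>0$ such that $\Pi(\mu)\le\Pinv-\eta$ for every invariant $\mu$ in this support. Hence $\Pi+\eta u\le\Pinv$ on $\Prob(T)$. Let $\zeta'$ be the partition function of the energy $\En+\eta u$. By Jensen's inequality and Proposition~\ref{prop-above} for this energy,
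$$
 \eta\,\xi_n(u)\le\frac1n\log\xi_n(e^{n\eta u})\le\frac1n\log\frac{\zeta'(\eps_0,n)}{\zeta(\eps_0,n)}\le o(1).
$$
So $\xi_n(u)\to0$ for all such $u$, and every accumulation point of $(\xi_n)$ is carried by $\EM$.

Since barycenters depend continuously on the measure, every accumulation point of $(\mu_{\cC_n})$ is the barycenter of a probability measure on $\EM$. It therefore lies in the closed convex hull of $\EM$.
\end{proof}

\end{document}
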